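\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}{\textsf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
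\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\tors}{tors}

\begin{document}

\title{A short proof of the torsion bound for abelian surfaces with quaternionic multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\Q$ be an abelian surface such that $\End(A_{\Qbar})$ is a maximal order in a quaternion division algebra. Laga, Schembri, Shnidman and Voight proved that $A(\Q)_{\tors}$ is killed by $12$ and has at most $18$ elements. We give a short proof that uses neither modularity, nor N\'eron component groups, nor machine computation. It also excludes points of order $12$, and it extends the bound $18$ to non-maximal orders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Mazur \cite{Mazur} determined the possible torsion subgroups of elliptic curves over $\Q$. For abelian surfaces the corresponding problem is open, but it becomes tractable in the presence of extra endomorphisms. Call an abelian surface $A/\Q$ a \defi{PQM surface} if $\End(A_{\Qbar})$ is an order in a quaternion division algebra over $\Q$. These surfaces have potentially good reduction everywhere, and so their torsion is uniformly bounded \cite{CX}.

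For maximal orders, the sharp bound was found by Laga, Schembri, Shnidman and Voight \cite{LSSV}. Their proof combines Serre's modularity conjecture, tables of newforms, bounds on N\'eron component groups, a study of dihedral actions on quaternion orders, and a case analysis based on the LMFDB tables of abelian surfaces over finite fields. The purpose of this paper is to show that most of their theorem follows from the ramification of a single imaginary quadratic field, and that the rest follows from a trace identity.

\subsection{Results}

Our first two statements are \cite[Theorems 1.1 and 1.2]{LSSV} with the maximality hypothesis removed.

\begin{thm}\label{thm:primes}
If $A/\Q$ is a $\mathrm{PQM}$ surface, then no prime $\ell\geq 5$ divides $\#A(\Q)_{\tors}$.
\end{thm}

\begin{thm}\label{thm:bound}
If $A/\Q$ is a $\mathrm{PQM}$ surface, then $A(\Q)_{\tors}$ either has order dividing $16$ or is isomorphic to a proper subgroup of $(\Z/6\Z)^2$. In particular, $\#A(\Q)_{\tors}\leq 18$.
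\end{thm}

Maximality is needed only to restrict the structure of the $2$-groups.

\begin{thm}\label{thm:groups}
If $A/\Q$ is a $\mathrm{PQM}$ surface and $\End(A_{\Qbar})$ is a maximal order, then $A(\Q)_{\tors}$ is killed by $12$ and is isomorphic to one of the thirteen groups
\begin{gather}
\{1\},\ \Z/2\Z,\ \Z/3\Z,\ (\Z/2\Z)^2,\ \Z/6\Z,\ (\Z/3\Z)^2,\ \Z/3\Z\times\Z/6\Z,\label{eq:known}\\
\Z/4\Z,\ \Z/2\Z\times\Z/4\Z,\ (\Z/2\Z)^3,\ \Z/2\Z\times\Z/6\Z,\ (\Z/2\Z)^2\times\Z/4\Z,\ (\Z/4\Z)^2.\label{eq:open}
\end{gather}
\end{thm}

This is the list of \cite[Theorem 1.3]{LSSV} without $\Z/12\Z$, which was left undecided there. The groups \eqref{eq:known} all occur, so the bound $18$ is attained; see \cite[Theorem 1.1]{LS} and \cite[\S1.2]{LSSV}.

Recall that $A$ is of \defi{$\GL_2$-type} if $\End(A)\otimes\Q$ is a quadratic field. The proofs in \cite{LSSV} depend on a classification of torsion in this case. Ours do not, but the same tools recover the list.

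\begin{thm}\label{thm:gl2}
If $A/\Q$ is a $\mathrm{PQM}$ surface of $\GL_2$-type, then $A(\Q)_{\tors}$ embeds in $(\Z/2\Z)^2$ or in $(\Z/3\Z)^2$.
\end{thm}

For non-maximal orders this excludes $(\Z/2\Z)^3$, the case left open in the remark following \cite[Theorem 1.4]{LSSV}. We do not revisit the constructions of examples in \cite{LSSV}, nor the refinement for Jacobians given there.

\subsection{Methods}

A polarization of $A$ singles out a Galois-stable line in the quaternion algebra $B=\End(A_{\Qbar})\otimes\Q$. The Galois action on this line cuts out an imaginary quadratic field $K$. Let $\sigma$ be an inertia element or a Frobenius element at $p$, put $q=1$ or $q=p$ accordingly, and suppose that $\sigma$ is nontrivial on $K$. We show that the order of the prime-to-$p$ torsion divides
\[
(q+1)^2-s \qquad\text{for some integer } 0\leq s\leq 4q,
\]
and that $s$ is not a nonzero square, because $B$ is a division algebra. For $q=1$ this number is $1$, $2$ or $4$. A point of odd prime order $\ell$ therefore forces $K=\Q(\sqrt{-\ell})$, and leaves room for at most four points of order prime to $\ell$. This already eliminates $\ell=5$ and all groups of order $24$ or $48$.

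Once $K$ is known, Frobenius elements at $2$, $3$ and $5$ reduce Theorem \ref{thm:groups} to excluding $(\Z/6\Z)^2$ and $(\Z/2\Z)^4$. Both are excluded by a short lemma of Faltings--Serre type. Apart from standard facts on abelian varieties, the inputs are the theorems of Weil and Serre--Tate recalled in \S\ref{subsec:local} and Faltings' theorem on endomorphisms, recalled in \S\ref{subsec:FS}.

\subsection{Previous work}

The Galois action on $B$ and its relation to polarizations were studied by Dieulefait and Rotger \cite{DR}. The Galois-stable subfield of $B$ defined by a polarization is also central to \cite[\S\S3.3--3.4]{LSSV}. The ramification of $K$ is used in \cite[\S5.3]{LSSV} for surfaces of $\GL_2$-type, and in \cite[\S7.6]{LSSV} for groups of order $24$. Our contribution is to control it for all $A$ by one determinant. We borrow two smaller steps from that paper: the use of the prime $2$ when $K=\Q(\sqrt{-7})$ \cite[\S5.3]{LSSV}, and the eigenspace argument in Proposition \ref{prop:full2} \cite[\S2.3]{LSSV}. Laga and Shnidman \cite{LS} give a simpler treatment of one family of Prym surfaces.

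Frobenius elements at primes of bad reduction are used as in Jordan \cite{Jordan} and Rotger \cite{Rotger}. For $\GL_2$-type, the shape of the traces in Lemma \ref{lem:trace} goes back to Ribet \cite{Ribet}; see also \cite[\S2]{Rotger}, and \cite{FG} for general tensor decompositions of Tate modules. Lemma \ref{lem:FS} is a variant of the method of Faltings, Serre and Livn\'e \cite{Livne}. The idea that a trace is, to first order, invariant under multiplication by squares appears in \cite[\S5]{Chenevier}.

\subsection{Future directions}

We do not decide whether the groups \eqref{eq:open} occur for maximal orders. Nor do we decide whether a non-maximal order allows a rational point of order $8$, or full rational $2$-torsion.

\subsection{Organization}

Sections \ref{sec:galois} and \ref{sec:local} develop the global and local tools. Theorem \ref{thm:primes} is proved in Section \ref{sec:primes}, and Theorems \ref{thm:bound} and \ref{thm:groups} in Section \ref{sec:groups}. Section \ref{sec:gl2} proves Theorem \ref{thm:gl2} and is not used elsewhere.

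\subsection{Notation}

Throughout, $A/\Q$ is a PQM surface with a fixed polarization over $\Q$.
\begin{itemize}
\item $\calO=\End(A_{\Qbar})$, not assumed maximal, and $B=\calO\otimes\Q$, which is necessarily indefinite;
\item $\trd$, $\nrd$, $x\mapsto\bar x$: the reduced trace, reduced norm and conjugation on $B$;
\item $\Gamma=A(\Q)_{\tors}$, and $\Gamma^{(p)}$ is its prime-to-$p$ part;
\item $V_\ell=T_\ell A\otimes\Q$ and $B_\ell=B\otimes\Q_\ell\subset\End(V_\ell)$;
\item $\chi$: the $\ell$-adic cyclotomic character;
\item $c\in\Gal_\Q$: a complex conjugation;
\item $I_p\subset\Gal_\Q$: the inertia subgroup of a fixed decomposition group at $p$.
\end{itemize}
A \defi{Frobenius element} at $p$ is any element of that decomposition group inducing $x\mapsto x^p$ on $\overline{\F}_p$, whether or not $A$ has good reduction at $p$. All actions are left actions. We use the same letter for $\sigma\in\Gal_\Q$ and for its image in $\GL(V_\ell)$. Thus $\Gal_\Q$ acts on $B$ by $x\mapsto\sigma x\sigma^{-1}$, through a finite quotient.

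\section{Galois actions and traces}\label{sec:galois}

\subsection{The imaginary quadratic field}

The polarization gives a symplectic form $\langle\ ,\ \rangle$ on $V_\ell$. Let $\dagger$ be the adjoint involution of $\End(V_\ell)$. For $\sigma\in\Gal_\Q$ we have $\sigma^\dagger=\chi(\sigma)\sigma^{-1}$. On $B$, the map $\dagger$ is the Rosati involution. Being positive, it has the form
\[
x^\dagger=\mu^{-1}\bar x\mu \qquad\text{for some $\mu\in B$ with $\mu^2\in\Q_{<0}$}
\]
\cite[\S\S20--21]{Mumford}. Its $(-1)$-eigenspace in $B$ is the line $\Q\mu$. The Galois action on $B$ commutes with $\dagger$, so $\sigma\mu\sigma^{-1}=\eps(\sigma)\mu$ for a character $\eps\colon\Gal_\Q\to\{\pm1\}$.

\begin{definition}
We call $\sigma\in\Gal_\Q$ \defi{even} if $\eps(\sigma)=1$ and \defi{odd} otherwise. We write $K$ for the fixed field of $\ker\eps$.
\end{definition}

\begin{lemma}\label{lem:odd}
\leavevmode
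\begin{enumerate}
\item An odd element $\sigma$ acts on $B$ as conjugation by some $b_\sigma\in B^\times$ with $b_\sigma\mu=-\mu b_\sigma$, $\trd(b_\sigma)=0$ and $b_\sigma^\dagger=b_\sigma$. Moreover, $b_\sigma^2$ is a positive rational number that is not a square in $\Q$. In particular, $\sigma$ acts on $B$ with order $2$.
\item The element $c$ is odd, so $K$ is imaginary quadratic.
\item The surface $A$ is of $\GL_2$-type if and only if all even elements act trivially on $B$. Otherwise $\End(A)=\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Skolem--Noether, $\sigma$ acts as conjugation by some $b$, and $b$ anticommutes with $\mu$. Since $b$ is conjugate to $-b$, it has trace zero. Hence $b^2\in\Q$ and $b^\dagger=-\mu^{-1}b\mu=b$. Positivity gives $2b^2=\trd(bb^\dagger)>0$. If $b^2=r^2$ with $r\in\Q$, then $b-r$ would be a zero divisor.

(b) Choose $\ell$ such that $B_\ell$ is a division algebra. The involution $c$ negates the symplectic form, so $c\neq-1$ on $V_\ell$, and $c$ fixes some $v\neq0$. Suppose that $c$ is even. Then it also fixes $\mu v$, so $\langle\mu v,v\rangle=0$. For $x\in B_\ell$ we have $x^\dagger\mu x=\nrd(x)\mu$, and hence $\langle\mu xv,xv\rangle=0$. As $V_\ell=B_\ell v$, the symmetric form $(u,w)\mapsto\langle\mu u,w\rangle$ is zero. This is absurd, since $\mu$ is invertible.

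(c) The algebra $\End(A)\otimes\Q=B^{\Gal_\Q}$ is the intersection of the quadratic fields $\Q(b_\sigma)$ for odd $\sigma$. It equals $\Q$ unless these fields coincide. They coincide exactly when all odd elements act on $B$ in the same way.
\end{proof}

\subsection{Traces}

For $x\in\End(V_\ell)$ put $t(x)=x+x^\dagger$. For $\sigma\in\Gal_\Q$ this reads $t(\sigma)=\sigma+\chi(\sigma)\sigma^{-1}$. Thus $t(c)=0$, and
\begin{equation}\label{eq:CH}
\sigma^2-t(\sigma)\sigma+\chi(\sigma)=0.
\end{equation}
Let $C$ be the commutant of $B_\ell$ in $\End(V_\ell)$. If $\sigma$ acts trivially on $B$, put $b_\sigma=1$.

\begin{lemma}\label{lem:trace}
Suppose that $\sigma$ is odd or acts trivially on $B$. Then $t(\sigma)=\frac12\Tr(b_\sigma^{-1}\sigma)\,b_\sigma$, and
\begin{equation}\label{eq:det}
\det(1-\sigma\mid V_\ell)=
\begin{cases}
(1+\chi(\sigma))^2-t(\sigma)^2&\text{if $\sigma$ is odd},\\
(1+\chi(\sigma)-t(\sigma))^2&\text{if $\sigma$ acts trivially on $B$}.
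\end{cases}
\end{equation}
This determinant is divisible by $\#\Gamma$ in $\Z_\ell$.
\end{lemma}

\begin{proof}
We have $\End(V_\ell)=B_\ell\otimes C$ with $\dim C=4$, and $\dagger$ preserves both factors. Its fixed space has dimension $6$ in $\End(V_\ell)$ and dimension $3$ in $B_\ell$. If it has dimension $k$ in $C$, then $3k+(4-k)=6$, so $k=1$. Hence for $y\in C$ the element $y+y^\dagger$ is a scalar, necessarily $\frac12\Tr(y)$. Taking $y=b_\sigma^{-1}\sigma\in C$ gives $t(\sigma)=b_\sigma(y+y^\dagger)$, which is the first claim.

Next, adjoint operators have the same determinant, so
\[
\det(X-\sigma)^2=\det\bigl((X-\sigma)(X-\sigma^\dagger)\bigr)=\nrd\bigl(X^2-t(\sigma)X+\chi(\sigma)\bigr)^2.
\]
Taking monic square roots and putting $X=1$ gives \eqref{eq:det}. Finally, if the determinant is nonzero, its $\ell$-part is the order of the kernel of $1-\sigma$ on $A[\ell^\infty]=V_\ell/T_\ell A$. This kernel contains the $\ell$-part of $\Gamma$.
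\end{proof}

\subsection{A nonvanishing lemma}\label{subsec:FS}

In this subsection $A$ is of $\GL_2$-type, $\#\Gamma$ is even, and $\ell=2$. Write $F=\End(A)\otimes\Q=\Q(b_c)$ and $F_2=F\otimes\Q_2$. By Lemmas \ref{lem:odd}(c) and \ref{lem:trace}, every $t(\sigma)$ lies in $\Q_2\cup\Q_2b_c\subset F_2$. The algebra $F_2$ is fixed pointwise by $\dagger$ and commutes with $\Gal_\Q$. Hence $t$ is a class function on $\Gal_\Q$, and \eqref{eq:CH} gives
\begin{equation}\label{eq:identity}
t(gh^2)=t(h)t(gh)-\chi(h)t(g)\qquad\text{for all } g,h\in\Gal_\Q.
\end{equation}
Fix a $\Q_2$-algebra homomorphism $F_2\to\Qbar_2$, and let $|\cdot|$ be the pullback of the $2$-adic absolute value. Both $1+\chi(\sigma)$ and the determinant \eqref{eq:det} are even, so
\begin{equation}\label{eq:small}
|t(\sigma)|<1\qquad\text{for all }\sigma\in\Gal_\Q.
\end{equation}

We use Faltings' theorem \cite[S\"atze 3 and 4]{Faltings} in the following form: for a number field $L$, the $\Q_\ell$-span of the image of $\Gal_L$ in $\End(V_\ell)$ is the commutant of $\End(A_L)$. The \defi{class} of $\sigma$ modulo $N$ means its image in $\Gal(\Q(\zeta_N)/\Q)=(\Z/N\Z)^\times$.

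\begin{lemma}\label{lem:FS}
In this setting, let $N\in\{8,24\}$, and suppose that $I_p$ acts on $V_2$ through $\{\pm1\}$ for all $p\nmid N$. Let $\eta\colon(\Z/N\Z)^\times\to\{\pm1\}$ be a nontrivial character. Then there is a class $r$ with $\eta(r)=-1$ such that $|t|$ is a nonzero constant on the elements of class $r$.
\end{lemma}

\begin{proof}
View $\eta$ as a character of $\Gal_\Q$. Let $M$ be the maximum of $|t|$ on the compact set $\eta^{-1}(-1)$, and let $\Sigma\subset\eta^{-1}(-1)$ be the closed subset where it is attained. Let $g\in\Sigma$.

By Faltings' theorem, the open subgroup $H=\ker\eta\cap\ker\eps$ spans $C$. So $gH$ spans $gC$, which contains $b_g$. Since $t(b_g)=2b_g\neq0$, the linear map $t$ does not vanish on $gH$. Thus $M>0$.

For any $h\in\Gal_\Q$, one of $h$ and $gh$ lies in $\eta^{-1}(-1)$, so $|t(h)t(gh)|<M$ by \eqref{eq:small}. Now \eqref{eq:identity} gives $|t(gh^2)|=M$. Therefore $\Sigma$ is stable under right multiplication by squares. By hypothesis it is also stable under $I_p$ for $p\nmid N$. These elements topologically generate $\Gal_{\Q(\zeta_N)}$, because $\Q(\zeta_N)$ is the compositum of the quadratic fields unramified at all $p\nmid N$. So $\Sigma$ contains $g\Gal_{\Q(\zeta_N)}$.
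\end{proof}

\section{PQM surfaces over local fields}\label{sec:local}

\subsection{Inertia and Frobenius elements}\label{subsec:local}

It is well known that $A$ has potentially good reduction at every prime $p$. Indeed, $B$ acts on the rational character group of the toric part of a semistable reduction, and this space has dimension at most $2$, so it is zero. Let $\tilde A/\overline{\F}_p$ be the resulting abelian surface. Then $\calO\subset\End(\tilde A)$, and $V_\ell=V_\ell\tilde A$ for $\ell\neq p$.

Let $\sigma$ be an element of $I_p$ or a Frobenius element at $p$, and put $q=1$ or $q=p$ accordingly. Then $\chi(\sigma)=q$ for $\ell\neq p$. We need two classical facts.
\begin{itemize}
\item (Serre--Tate \cite[\S2, proofs of Theorems 2 and 3]{ST}.) The action of $\sigma$ on all the $V_\ell$ with $\ell\neq p$ is induced by one endomorphism of $\tilde A$. The group $I_p$ acts through a finite group of automorphisms, and a Frobenius element acts as the Frobenius endomorphism of a model of $\tilde A$ over $\F_p$.
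\item (Weil; see \cite[\S\S19, 21]{Mumford}.) The trace on $V_\ell$ of an endomorphism of $\tilde A$ is an integer independent of $\ell\neq p$. A Frobenius endomorphism over $\F_p$ is semisimple, and its eigenvalues are algebraic integers with all complex absolute values equal to $\sqrt p$.
\end{itemize}

\begin{prop}\label{prop:local}
Let $\sigma$ and $q$ be as above, and suppose that $\sigma$ is odd or acts trivially on $B$. Then $t(\sigma)$ lies in $\Q b_\sigma$ and is independent of $\ell\neq p$. Its square $s(\sigma)=t(\sigma)^2$ is an integer with $0\leq s(\sigma)\leq 4q$. Moreover:
\begin{enumerate}
\item If $\sigma$ is odd, then $s(\sigma)$ is not a nonzero square, and $\#\Gamma^{(p)}$ divides $(q+1)^2-s(\sigma)$.
\item If $\sigma$ acts trivially on $B$, then $t(\sigma)\in\Z$, and $\Gamma^{(p)}$ is killed by $q+1-t(\sigma)$ and has order dividing $(q+1-t(\sigma))^2$.
\item If $s(\sigma)=0$, then $\sigma^2=-q$ on $V_\ell$, so $q+1$ kills $\Gamma^{(p)}$.
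\item If $s(\sigma)=4q$, then $\sigma=t(\sigma)/2$ and $\sigma^2=q$ on $V_\ell$, so $q-1$ kills $\Gamma^{(p)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $b_\sigma^{-1}\sigma$ comes from $\End(\tilde A)\otimes\Q$, its trace is rational and independent of $\ell$. Lemma \ref{lem:trace} gives the first claim. The eigenvalues of $t(\sigma)$ are the numbers $\alpha+q/\alpha=\alpha+\bar\alpha$, where $\alpha$ is an eigenvalue of $\sigma$. They are real algebraic integers of absolute value at most $2\sqrt q$, and the rational number $s(\sigma)$ is the square of each of them. This proves the second claim.

Parts (a)--(c) now follow from Lemma \ref{lem:odd}(a), Lemma \ref{lem:trace} and \eqref{eq:CH}, since $\sigma$ fixes $\Gamma$ pointwise. In case (d), equation \eqref{eq:CH} says that $(\sigma-t(\sigma)/2)^2=0$. But $\sigma-t(\sigma)/2=(\sigma-q\sigma^{-1})/2$ is semisimple, so it is zero.
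\end{proof}

\subsection{Torsion and ramification}

The case $q=1$ is the key step of the paper.

\begin{corollary}\label{cor:ram}
If $p$ ramifies in $K$, then $\Gamma^{(p)}$ embeds in $(\Z/2\Z)^2$. If moreover $\#\Gamma^{(p)}=4$, then $s(\tau)=0$ for every odd $\tau\in I_p$.
\end{corollary}

\begin{proof}
The group $I_p$ contains an odd element. For any such $\tau$, Proposition \ref{prop:local}(a) gives $s(\tau)\in\{0,2,3\}$ and $\#\Gamma^{(p)}\mid 4-s(\tau)$. If $\#\Gamma^{(p)}=4$, then $s(\tau)=0$, and $2$ kills $\Gamma^{(p)}$ by part (c).
\end{proof}

\begin{corollary}\label{cor:K}
\leavevmode
\begin{enumerate}
\item If an odd prime $\ell$ divides $\#\Gamma$, then $\ell\equiv3\pmod 4$ and $K=\Q(\sqrt{-\ell})$.
\item If the $2$-part of $\Gamma$ does not embed in $(\Z/2\Z)^2$, then $K=\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary \ref{cor:ram}, the imaginary quadratic field $K$ is ramified only at $\ell$ in case (a), and only at $2$ in case (b).
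\end{proof}

\begin{corollary}\label{cor:scalar}
Suppose that $A$ is of $\GL_2$-type, and that $\Gamma^{(p)}$ embeds neither in $(\Z/2\Z)^2$ nor in $(\Z/3\Z)^2$. Then $I_p$ acts on $V_\ell$ through $\{\pm1\}$ for $\ell\neq p$.
\end{corollary}

\begin{proof}
Let $\tau\in I_p$. It is even by Corollary \ref{cor:ram}, so it acts trivially on $B$. Proposition \ref{prop:local}(b) excludes $t(\tau)\in\{0,\pm1\}$. Thus $t(\tau)=\pm2$, and $\tau=\pm1$ by part (d).
\end{proof}

\section{Proof of Theorem \ref{thm:primes}: points of odd prime order}\label{sec:primes}

\subsection{The action on endomorphisms}

\begin{lemma}\label{lem:unip}
Let $\ell$ be a prime.
\begin{enumerate}
\item If $\sigma\in\Gal_\Q$ is unipotent on $A[\ell]$, then it acts on $B$ with order a power of $\ell$.
\item Suppose that $\ell\geq5$ divides $\#\Gamma$, or that $\ell=3$ and $\Gamma$ contains $(\Z/3\Z)^2$. Then $\Gal_{\Q(\zeta_\ell)}$ acts on $B$ through an $\ell$-group.
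\end{enumerate}
\end{lemma}

\begin{proof}
(a) The powers $\sigma^{\ell^n}$ tend to $1$ in $\GL(T_\ell A)$, and they act on $B$ through a finite group. So they act trivially for large $n$.

(b) We have $V_\ell\simeq V_\ell\otimes\eps$ via $\mu$, and $V_\ell\simeq V_\ell^\vee\otimes\chi$ via the polarization. The composition factors of the reduction of a stable lattice do not depend on the lattice. Hence the multiset of composition factors of $A[\ell]$ is stable under $W\mapsto W\otimes\eps$ and $W\mapsto W^\vee\otimes\chi$.

If $\ell\geq5$, this multiset contains $1$, and so it contains $1,\eps,\chi,\eps\chi$. These are distinct modulo $\ell$, because $\eps\neq1$ and $\chi^2\neq1$. If $\ell=3$, it contains $1$ twice, and so it contains $\eps$ twice. In both cases we have found all the factors. They are trivial on $\Gal_{\Q(\zeta_\ell)}$, since $K\subset\Q(\zeta_\ell)$ by Corollary \ref{cor:K}(a). Now apply (a).
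\end{proof}

\subsection{Frobenius at \texorpdfstring{$2$}{2}}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
Suppose that a prime $\ell\geq5$ divides $\#\Gamma$. By Corollary \ref{cor:K}(a), we have $\ell\geq7$ and $K=\Q(\sqrt{-\ell})$. The group $\GL_4(\Q)$ has no element of order $\ell$. So by Lemma \ref{lem:unip}(b), the action on $B$ factors through the cyclic group $\Gal(\Q(\zeta_\ell)/\Q)$. A generator of this group is odd and therefore acts with order $2$. It follows that even elements act trivially on $B$.

Apply Proposition \ref{prop:local} to a Frobenius element $\phi$ at $2$. If $\phi$ is even, then $\ell$ divides $3-t(\phi)\in\{1,\dots,5\}$, which is impossible. So $\phi$ is odd and $\ell$ divides $9-s(\phi)\in\{1,\dots,9\}$, giving $\ell=7$. But $2$ splits in $\Q(\sqrt{-7})$, so $\phi$ is even, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:bound} and \ref{thm:groups}: the primes \texorpdfstring{$2$ and $3$}{2 and 3}}\label{sec:groups}

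\subsection{Groups of order divisible by \texorpdfstring{$3$}{3}}

\begin{prop}\label{prop:three}
If $3\mid\#\Gamma$, then $\Gamma$ is isomorphic to a proper subgroup of $(\Z/6\Z)^2$.
\end{prop}

\begin{proof}
We have $K=\Q(\sqrt{-3})$, so $\Gamma^{(3)}$ embeds in $(\Z/2\Z)^2$ by Corollary \ref{cor:ram}. A Frobenius element $\phi$ at $2$ is odd, so the order of the $3$-group $\Gamma^{(2)}$ divides $9-s(\phi)\in\{1,\dots,9\}$. If this order is $9$, then $s(\phi)=0$ and $3$ kills $\Gamma^{(2)}$. Thus $\Gamma$ embeds in $(\Z/6\Z)^2$. Suppose for a contradiction that $\Gamma\simeq(\Z/6\Z)^2$.

We first show that $A$ is of $\GL_2$-type. Let $\tau\in I_3$ be odd. By Corollary \ref{cor:ram} we have $s(\tau)=0$, so $\det(1-\tau)=4$ and $(1-\tau)^2=-2\tau$ on $V_2$. The first equality shows that the kernel of $1-\tau$ on $A[2]$ is $\Gamma[2]$. The second then shows that $\tau$ acts trivially on $A[2]/\Gamma[2]$.

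Let $g\in\Gal_\Q$ be even. The commutator $g\tau g^{-1}\tau^{-1}$ is trivial on $\Gamma[2]$ and on $A[2]/\Gamma[2]$, so it acts on $B$ with $2$-power order by Lemma \ref{lem:unip}(a). The odd elements $\tau$ and $g\tau$ act on $B$ as involutions, so this commutator acts on $B$ as $g^2$. But $g$ acts on $B$ with $3$-power order by Lemma \ref{lem:unip}(b). Hence $g$ acts trivially, and $A$ is of $\GL_2$-type.

By Corollary \ref{cor:scalar}, Lemma \ref{lem:FS} applies with $N=24$ and $\eta=\eps$. The classes on which $\eta=-1$ are $5$, $11$, $17$ and $-1$. For a Frobenius element $\phi_p$ at $p\in\{5,11,17\}$, Proposition \ref{prop:local}(a) shows that $s(\phi_p)$ is divisible by $36$, is at most $68$, and is not $36$. So $t(\phi_p)=0$. Since also $t(c)=0$, each of the four classes contains a zero of $t$. This contradicts Lemma \ref{lem:FS}.
\end{proof}

\subsection{Groups of \texorpdfstring{$2$}{2}-power order}

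\begin{prop}\label{prop:two}
If $\Gamma$ is a $2$-group, then $\#\Gamma\leq16$. If in addition $\calO$ is maximal, then $4\Gamma=0$.
\end{prop}

\begin{proof}
We may assume that $8\mid\#\Gamma$. By Corollary \ref{cor:K}(b), the field $K$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$. Put $p=3$ in the first case and $p=5$ in the second. A Frobenius element $\phi$ at $p$ is then odd. Write $s=s(\phi)$ and $n=(p+1)^2-s$. By Proposition \ref{prop:local}(a), we have $\#\Gamma\mid n$ and
\[
(p,s,n)\in\{(3,0,16),\ (5,20,16),\ (3,8,8),\ (5,12,24)\}.
\]
Hence $\#\Gamma\leq16$. In the first two cases $4\Gamma=0$, by parts (c) and (d) of that proposition.

In the last two cases, suppose that $\calO$ is maximal, and put $b=t(\phi)/2$. Then $b^2\in\{2,3\}$. Also $b$ normalizes $\calO$, since conjugation by $b$ is the action of $\phi$. So $\calO+\calO b$ is an order, and $b\in\calO$ by maximality. By \eqref{eq:CH}, the endomorphism $p+1-2b$ kills $\Gamma$. Therefore so does
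\[
\Bigl(\frac{p+1}{2}+b\Bigr)(p+1-2b)=\frac n2\in\{4,12\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Theorem \ref{thm:primes}, either Proposition \ref{prop:three} or Proposition \ref{prop:two} applies.
\end{proof}

\subsection{Full \texorpdfstring{$2$}{2}-torsion}

\begin{prop}\label{prop:full2}
If $\calO$ is maximal, then $\Gamma\not\simeq(\Z/2\Z)^4$.
\end{prop}

\begin{proof}
Suppose that $\Gamma=A[2]$, and let $G$ be the finite image of $\Gal_\Q$ in $\Aut(\calO)$. It acts trivially on $\calO/2\calO\subset\End(A[2])$, so $(1+g)/2$ preserves $\calO$ for every $g\in G$. If $\zeta$ is an eigenvalue of $g$, then $\zeta$ is a root of unity and $(1+\zeta)/2$ is an algebraic integer, so $\zeta=\pm1$. Thus $G$ is killed by $2$, and the operators $(1+g)/2$ are commuting projectors. Their product maps $\calO$ to $\calO^G=\End(A)$ and preserves $\trd$.

The maximal order $\calO\otimes\Z_2$ contains an element of reduced trace $-1$, namely a root of $X^2+X+1$, whether or not $B$ is ramified at $2$. So $\calO$ contains an element of odd trace, and hence so does $\End(A)$. Therefore $\End(A)\neq\Z$, and $A$ is of $\GL_2$-type.

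By Corollary \ref{cor:scalar}, Lemma \ref{lem:FS} applies with $N=8$. Let $\eta$ be the character that equals $-1$ exactly on the classes $3$ and $-1$. For a Frobenius element $\phi$ at $3$, Proposition \ref{prop:local} shows that $16$ divides $16-s(\phi)$ or $(4-t(\phi))^2$, according as $\phi$ is odd or even. Since $s(\phi)\leq12$, we get $t(\phi)=0$ in both cases. Together with $t(c)=0$, this contradicts Lemma \ref{lem:FS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
By Theorem \ref{thm:bound} and Propositions \ref{prop:two} and \ref{prop:full2}, either $\Gamma$ is isomorphic to a proper subgroup of $(\Z/6\Z)^2$, or it has order dividing $16$, is killed by $4$, and is not $(\Z/2\Z)^4$. These are the thirteen groups listed.
\end{proof}

\section{Proof of Theorem \ref{thm:gl2}: surfaces of \texorpdfstring{$\GL_2$}{GL2}-type}\label{sec:gl2}

Assume that $A$ is of $\GL_2$-type. By Theorem \ref{thm:bound}, it suffices to show that $\Gamma$ contains none of $\Z/4\Z$, $(\Z/2\Z)^3$ and $\Z/6\Z$. We may therefore assume that $\#\Gamma$ is even, and we use the notation of \S\ref{subsec:FS}.

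\subsection{A norm condition}

The following is a consequence of \cite[Theorem 5.6]{Ribet}. We include a direct proof.

\begin{lemma}\label{lem:norm}
If $\phi$ is an odd Frobenius element, then $s(\phi)$ is not a norm from $K^\times$.
\end{lemma}

\begin{proof}
We may assume that $s=s(\phi)\neq0$. Then $F\simeq\Q(\sqrt s)$ and $B\simeq\bigl(\frac{\mu^2,\,s}{\Q}\bigr)$. Write $K=\Q(\sqrt d)$. The operator $\sqrt d\,\mu$ on $\Lie(A)\otimes K$ is Galois invariant, so it descends to $\Lie(A)$. This space is a line over $F$, and the operator is semilinear for the nontrivial automorphism of $F$. Its square $d\mu^2$ is therefore a norm from $F$. So $B\simeq\bigl(\frac{d,\,s}{\Q}\bigr)$, and the claim follows because $B$ is not split.
\end{proof}

\subsection{Torsion of \texorpdfstring{$2$}{2}-power order}

\begin{prop}\label{prop:gl2two}
The group $\Gamma$ contains neither $\Z/4\Z$ nor $(\Z/2\Z)^3$.
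\end{prop}

\begin{proof}
Suppose otherwise. By Corollary \ref{cor:K}(b), we may choose $p\in\{3,5\}$ and an odd $\phi$ as in Proposition \ref{prop:two}. Then $4\mid s(\phi)$. The numbers $4,8$ are norms from $\Q(\sqrt{-1})$, and $4,8,12,16$ are norms from $\Q(\sqrt{-2})$. So $s(\phi)\in\{0,4p\}$ by Lemma \ref{lem:norm}. In the first case $t(\phi)=0$. In the second, $\phi$ acts on $V_2$ as an element of $F$, so $t(\phi c)=\phi\,t(c)=0$.

Either way, $t$ has a zero in some class $r\equiv\pm3\pmod 8$, and another in the class $-1$. By Corollary \ref{cor:scalar}, we may apply Lemma \ref{lem:FS} with $N=8$ and $\eta^{-1}(-1)=\{r,-1\}$. This gives a contradiction.
\end{proof}

\subsection{Rational points of order \texorpdfstring{$6$}{6}}

\begin{prop}\label{prop:gl2six}
The group $\Gamma$ does not contain $\Z/6\Z$.
\end{prop}

\begin{proof}
Suppose otherwise, so that $K=\Q(\sqrt{-3})$. We first describe the action on $V_2$ of the decomposition group at $3$. By Proposition \ref{prop:local}, an even $\sigma\in I_3$ has $t(\sigma)\in\{0,\pm2\}$, and hence $\sigma^4=1$. So the image of $I_3$ is a $2$-group. It is therefore tame and cyclic, generated by an odd element $\tau$.

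Choose an odd Frobenius element $\phi$ at $3$. Tameness gives $\phi\tau\phi^{-1}=\tau^3$, so
\[
t(\tau)=t(\tau^3)=(s(\tau)-3)\,t(\tau).
\]
As $s(\tau)\neq4$, we get $t(\tau)=0$. Thus $\tau^2=-1$ and $\phi\tau=-\tau\phi$. Conjugating by $\tau$ shows that $t(\phi)=t(\tau\phi)=0$, and so $\phi^2=(\tau\phi)^2=-3$.

By Corollary \ref{cor:scalar}, Lemma \ref{lem:FS} applies with $N=24$ and $\eta=\eps$. The zeros $\phi,\tau,c$ of $t$ have classes $11,17,-1$. Hence $|t|$ is a nonzero constant on the class $5$, which contains $c\tau\phi$ and a Frobenius element $\phi_5$ at $5$. We have $6\mid s(\phi_5)$ by Proposition \ref{prop:local}(a), and $s(\phi_5)\neq12$ by Lemma \ref{lem:norm}. So $s(\phi_5)\in\{6,18\}$, and
\begin{equation}\label{eq:half}
|t(c\tau\phi)|^2=|s(\phi_5)|=|2|.
\end{equation}

On the other hand, the relations above show that $1,\tau,\phi,\tau\phi$ is an $F_2$-basis of $\End_{F_2}(V_2)\simeq\Mat_2(F_2)$. Since $t(c)=0$, we can write $c=x\tau+y\phi+z\tau\phi$ with $x,y,z\in F_2$. Then
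\[
1=c^2=-x^2-3y^2-3z^2,\qquad t(c\tau)=-2x,\qquad t(c\phi)=-6y,\qquad t(c\tau\phi)=-6z.
\]
The elements $c\tau$ and $c\phi$ are even, so $t(c\tau)$ and $t(c\phi)$ lie in $2\Z_2$ by \eqref{eq:small}. Hence $x,y\in\Z_2$, and the first equation gives $|z|\leq1$. So $|t(c\tau\phi)|\leq|2|$, contradicting \eqref{eq:half}.
\end{proof}

Propositions \ref{prop:gl2two} and \ref{prop:gl2six} complete the proof of Theorem \ref{thm:gl2}.

\end{document}
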